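# Transitive composition operators on real analytic functions are hypercyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2012 Bonet and Domański characterized the topologically transitive composition operators on the space $\mathscr A(\Omega)$ of real analytic functions. The characterization of the hypercyclic ones remained open. We settle it for every open $\Omega\subset\mathbb R^d$, and for weighted operators: supercyclicity, transitivity, hypercyclicity and sequential hypercyclicity are equivalent. We also show that these properties do not imply mixing. The same construction gives a hypercyclic composition operator on $\mathcal O(\mathbb C^2)$ that is not hereditarily hypercyclic, which answers a question of Zając.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open and nonempty. Let $\mathscr A(\Omega)$ be the space of real analytic functions on $\Omega$ with values in $\mathbb K=\mathbb R$ or $\mathbb C$. It carries its usual topology, the projective limit of the spaces of holomorphic germs on compact subsets of $\Omega$. We use two standard facts.

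* The inclusion $\mathscr A(\Omega)\to C^\infty(\Omega)$ is continuous and has dense range.
* We have $h_m\to0$ if every compact $K\subset\Omega$ has a complex neighbourhood, independent of $m$, to which $h_m$ extends holomorphically for large $m$, with extensions tending uniformly to $0$.

For a real analytic map $\varphi:\Omega\to\Omega$ and $\omega\in\mathscr A(\Omega)$, put
$$Tf=\omega\cdot(f\circ\varphi),\qquad\text{so that}\qquad T^nf=\omega_n\cdot(f\circ\varphi^n),\quad \omega_n=\prod_{j=0}^{n-1}\omega\circ\varphi^j .$$
When $\omega=1$ we write $T=C_\varphi$.

An operator $T$ is *hypercyclic* if some orbit $\{T^nf\}$ is dense, and *supercyclic* if some set $\{\lambda T^nf:\lambda\in\mathbb K,\ n\ge0\}$ is dense. It is *frequently hypercyclic* if some orbit visits each nonempty open set at a set of times of positive lower density. It is *transitive* (respectively *mixing*) if, for all nonempty open $\mathcal U,\mathcal V$, the set $T^n\mathcal U$ meets $\mathcal V$ for some $n$ (respectively all large $n$).

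A sequence of operators $(T_n)$ is *sequentially universal* if, for some $f$, every vector is the limit of a subsequence of $(T_nf)$. We call $T$ *sequentially hypercyclic* if $(T^n)$ is sequentially universal. The map $\varphi$ is *run-away* (respectively *strongly run-away*) if every compact $K$ satisfies $\varphi^n(K)\cap K=\emptyset$ for some $n$ (respectively all large $n$).

### Previous results

On separable Fréchet spaces, transitivity implies hypercyclicity by Baire's theorem. On general locally convex spaces this fails [7], and $\mathscr A(\Omega)$ is neither metrizable nor Baire. The following was known.

* Bonet and Domański [6] proved that $C_\varphi$ is transitive on $\mathscr A(\Omega)$ if and only if $\varphi$ is injective, nonsingular and run-away. They obtained sequential hypercyclicity under extra hypotheses, for instance when $\Omega=\mathbb R$ and $\varphi$ extends to a self-map of a simply connected complex neighbourhood other than $\mathbb C$. (The introduction of [12] quotes their characterization with "hypercyclic" in place of "transitive". In fact, [6] left hypercyclicity open even for $\varphi(x)=x^2$ on $(0,1)$.)
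* Peris [14] settled that example. He also recorded an argument of Bonet, based on [4], that covers fixed-point-free analytic diffeomorphisms of an interval.
* Albanese, Jordá and Mele [1, Theorem 3.5] proved that a weakly supercyclic $C_\varphi$ on $\mathscr A(\mathbb R)$ is mixing, and is sequentially hypercyclic if $\varphi$ is surjective.
* For weighted operators, Przestacki [15] treated $C^\infty(\Omega)$. Kalmes [13] studied transitivity and mixing on a general class of function spaces.

In the holomorphic setting, Zając [16] asked whether every hypercyclic $C_\varphi$ on a connected Stein manifold is *hereditarily hypercyclic*, meaning that every subsequence of its powers has a vector with dense orbit. He proved this for manifolds with relatively compact Carathéodory balls, and for simply or infinitely connected plane domains. Bès and Foster [5] proved that hypercyclicity and mixing coincide for weighted composition operators on all plane domains.

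### New results

**Theorem A.** *The following are equivalent.*

1. *$T$ is sequentially hypercyclic on $\mathscr A(\Omega)$.*
2. *$T$ is hypercyclic on $\mathscr A(\Omega)$.*
3. *$T$ is transitive on $\mathscr A(\Omega)$.*
4. *$T$ is supercyclic on $\mathscr A(\Omega)$.*
5. *$T$ is supercyclic on $C^\infty(\Omega)$.*
6. *$\omega$ and $\det\varphi'$ have no zeros, and $\varphi$ is injective and run-away.*

**Theorem B.** *The following are equivalent on $\mathscr A(\Omega)$.*

1. *$T$ is mixing.*
2. *Every subsequence of $(T^n)$ is sequentially universal.*
3. *$\omega$ and $\det\varphi'$ have no zeros, and $\varphi$ is injective and strongly run-away.*

*These conditions imply that $T$ is frequently hypercyclic.*

**Theorem C.** *For every $N\ge2$ there is a holomorphic automorphism $\varphi$ of $\mathbb C^N$ such that $C_\varphi$ is hypercyclic on $\mathcal O(\mathbb C^N)$ and $\varphi^{n_j}\to\mathrm{id}$ locally uniformly for some $n_j\to\infty$. This operator is neither mixing nor hereditarily hypercyclic.*

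*For $N\ge3$ one can also arrange $\varphi(\mathbb R^N)=\mathbb R^N$. Then $\varphi|_{\mathbb R^N}$ is run-away but not strongly run-away, and $C_\varphi$ is sequentially hypercyclic but not mixing on $\mathscr A(\mathbb R^N)$.*

Theorem C answers Zając's question negatively. It also answers the last question of Javaheri [12], who asks for injective maps on manifolds that are run-away but not strongly run-away.

### Method

We follow the scheme of Bès and Foster. For necessity, they compare the values of $\lambda T^nf$ at two consecutive points of an orbit, so that the scalar cancels and the weights telescope [5, Lemma 2.2(iv)]. They then obtain the run-away property from one-variable complex dynamics. In Section 2 we use their comparison twice, which works in every dimension.

For sufficiency, they apply Runge's theorem on $K\cup\varphi^n(K)$. Here there is an obstacle. We need approximation on a fixed complex neighbourhood of $K$, whereas $\varphi^n$ and $\omega_n$ may extend only to neighbourhoods that shrink with $n$. In Section 3 we overcome this by gluing the required neighbourhoods into a new complexification of $\Omega$. The weights become transition functions of a line bundle.

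## 2. Necessary conditions

In this section $T$ acts on $C^\infty(\Omega)$. For a nonempty compact $K\subset\Omega$, fix $M>\max_K|\omega|$ and define the open sets
$$\mathcal U_K=\{f:|Tf|<M|f|\text{ on }K\},\qquad \mathcal V_K=\{h:|Th|>M|h|\text{ on }K\}.$$
Note that $1\in\mathcal U_K$. If $h=\lambda T^nf$, then $h=\lambda\omega_n\cdot(f\circ\varphi^n)$ and $Th=\lambda\omega_n\cdot((Tf)\circ\varphi^n)$. Hence
$$f\in\mathcal U_K,\quad h=\lambda T^nf,\quad \varphi^n(x)\in K\quad\Longrightarrow\quad |Th(x)|\le M|h(x)|.\tag{2.1}$$
In particular,
$$f\in\mathcal U_K,\quad \lambda T^nf\in\mathcal V_K\quad\Longrightarrow\quad\varphi^n(K)\cap K=\emptyset.\tag{2.2}$$

**Proposition 1.** *If $T$ is supercyclic on $C^\infty(\Omega)$, then condition (6) of Theorem A holds. If $T$ is mixing on $C^\infty(\Omega)$, then condition (3) of Theorem B holds.*

*Proof.* Let $f$ be a supercyclic vector. The space is the union of the nowhere dense line $\mathbb Kf$ and the closure of the range of $T$, so $T$ has dense range. Thus each $\lambda T^mf$ with $\lambda\ne0$ is supercyclic, and the supercyclic vectors are dense.

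Dense range has three consequences. First, $\omega$ has no zeros. Second, $\varphi$ is injective, because $\varphi(x)=\varphi(x')$ forces $(h/\omega)(x)=(h/\omega)(x')$ for all $h$ in the range. Third, $\varphi'$ is invertible, because $\varphi'(x)v=0$ forces $\partial_v(h/\omega)(x)=0$ for all such $h$.

If $\varphi$ had a fixed point, $T$ would induce a supercyclic operator on the space of $2$-jets at that point. This space has finite dimension at least $3$, and no such real or complex space carries a supercyclic operator [10]. So $\varphi$ has no fixed point.

Suppose that the forward orbit of some $x$ lies in a compact $K\subset\Omega$. Choose a supercyclic $f\in\mathcal U_K$. By (2.1) and density, $|Th(x)|\le M|h(x)|$ for every smooth $h$. This fails when $h(x)=0\ne h(\varphi(x))$. So no forward orbit lies in a compact subset of $\Omega$.

We next show that $\mathcal V_K\neq\emptyset$ for every $K$. Take a real $\beta\in C_c^\infty(\Omega)$ equal to $1$ on $K$. The compact sets
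$$\{x:\ x,\varphi(x),\dots,\varphi^n(x)\in\operatorname{supp}\beta\}$$
decrease and have empty intersection, so one of them is empty. Therefore
$$u=\sum_{n\ge0}\prod_{j=0}^n\beta\circ\varphi^j$$
is a finite sum. It satisfies $u=\beta\cdot(1+u\circ\varphi)$, so $u\circ\varphi=u-1$ on $K$. For $h=e^{-tu}$ we get $Th=e^t\omega h$ on $K$. Thus $h\in\mathcal V_K$ for large $t$.

Applying (2.2) to a supercyclic $f\in\mathcal U_K$ shows that $\varphi$ is run-away. If $T$ is mixing on the Fréchet space $C^\infty(\Omega)$, it is hypercyclic, so all of the above applies. Then (2.2) gives $\varphi^n(K)\cap K=\emptyset$ for all large $n$. ∎

## 3. Approximation on prescribed complex neighbourhoods

In this section $\mathbb K=\mathbb C$, and "psh" means plurisubharmonic.

A *profile* is a nonzero function $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and Hessian $D^2\chi\le I$. We extend it by zero to $\mathbb R^d$ and set
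$$\sigma_\chi(x+iy)=|y|^2-\chi(x),\qquad D(\chi)=\{\sigma_\chi<0\}\subset\mathbb C^d.$$
The Levi matrix of $\sigma_\chi$ is $\frac14(2I-D^2\chi)\ge\frac14I$.

**Theorem 2.** *For $k\ge1$, let*

* *$\chi_k$ be a profile, with $S_k=\operatorname{supp}\chi_k$ and $D_k=D(\chi_k)$;*
* *$\psi_k:\Omega\to\Omega$ be injective and real analytic, with nowhere zero Jacobian;*
* *$w_k\in\mathscr A(\Omega)$ be zero-free.*

*Suppose that the sets $\psi_k(S_k)$ are pairwise disjoint and form a locally finite family in $\Omega$. Let $g_k\in\mathcal O(D_k)$, let $B_k\subset D_k$ be compact, and let $\varepsilon_k>0$. Then there are $f\in\mathscr A(\Omega)$ and $F_k\in\mathcal O(D_k)$ such that, for all $k$,*
$$F_k=w_k\cdot(f\circ\psi_k)\ \text{ on }D_k\cap\mathbb R^d,\qquad |F_k-g_k|<\varepsilon_k\ \text{ on }B_k .$$

Neither $\psi_k$ nor $w_k$ is assumed to extend to $D_k$. The proof adapts Grauert's construction of Stein tubes and Hörmander's method of weights. We use the following form of the $L^2$ theorem [8, Chapter VIII, §6].

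**$L^2$ theorem (Hörmander, Andreotti–Vesentini, Demailly).** *Let $X$ be a $d$-dimensional complex manifold with a smooth psh exhaustion function. Let $H$ be a Hermitian holomorphic line bundle on $X$ with positive curvature form, and use this form as the Kähler metric. For each $\bar\partial$-closed, square integrable, $H$-valued $(d,1)$-form $v$, there is an $H$-valued $(d,0)$-form $u$ with $\bar\partial u=v$ and $\int_X|u|^2dV\le\int_X|v|^2dV$.*

*Proof of Theorem 2.* Write $\sigma_k=\sigma_{\chi_k}$.

**Step 1: a complex manifold and a line bundle.** Choose pairwise disjoint open sets $G_k\supset\psi_k(S_k)$ that form a locally finite family in $\Omega+i\mathbb R^d$.

A local biholomorphism that is injective on a compact set is injective near that set. Hence we can choose an open set $V_k$ with $S_k\subset V_k\Subset\Omega$, and a number $r_k>0$, with the following property. On a neighbourhood of the closure of
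$$P_k=\{x+iy:x\in V_k,\ |y|<r_k\},$$
the map $\psi_k$ has an injective holomorphic extension $\Psi_k$ with values in $G_k$, and $w_k$ has a zero-free holomorphic extension.

On $\overline{P_k}$ we have $\Psi_k(\bar z)=\overline{\Psi_k(z)}$. By injectivity, $\Psi_k(z)$ is real only if $z$ is real. Put
$$\Lambda_k=\Psi_k\big(\{x+iy:x\in\overline{V_k},\ |y|=r_k\}\big),\qquad W=(\Omega+i\mathbb R^d)\setminus\bigcup_k\Lambda_k .$$
Then $W$ is open and contains $\Omega$ and every $\Psi_k(P_k)$.

Let $Z_k$ be a separate copy of $V_k+i\mathbb R^d$. Form $Y$ from $W\sqcup\bigsqcup_kZ_k$ by identifying $z\in P_k\subset Z_k$ with $\Psi_k(z)\in W$. In $Y$, the open sets $Z_k$ are pairwise disjoint and form a locally finite family.

To see that $Y$ is Hausdorff, it suffices to check that the graph of each identification is closed in $Z_k\times W$. Suppose $z_j\in P_k$, $z_j\to z\in Z_k$ and $\Psi_k(z_j)\to\zeta\in W$. Then $\Psi_k(z)=\zeta\notin\Lambda_k$, so $|\operatorname{Im}z|<r_k$ and $z\in P_k$, as required. Thus $Y$ is a second countable complex manifold.

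The subset $\Omega\subset W$ meets the chart $Z_k$ exactly in $V_k$, so it is closed in $Y$. Fix a smooth $\rho\ge0$ on $Y$ whose zero set is $\Omega$ and which equals $|\operatorname{Im}\zeta|^2$ near $\Omega$, where $\zeta$ is the coordinate on $W$.

Let $L\to Y$ be the holomorphic line bundle with frames $\ell$ on $W$ and $\ell_k$ on $Z_k$, related by $\ell=w_k\ell_k$ on $P_k$. If a section equals $f\ell$ in $W$ and $F_k\ell_k$ in $Z_k$, then on the overlap
$$F_k=w_k\cdot(f\circ\Psi_k).\tag{3.1}$$

We regard $D_k$ as a subset of $Z_k$, and $\sigma_k$ as a function on $Z_k$. Set
$$E_k=\{z\in Z_k:\operatorname{Re}z\in S_k,\ \sigma_k(z)\le0\},\qquad E'=\bigcup_kE_k,\qquad E=\Omega\cup E'.$$
Each $E_k$ is compact and contains $D_k$ and $S_k$. The sets $E'$ and $E$ are closed, and $E\cap Z_k=\{\sigma_k\le0\}$.

**Step 2: correcting positivity along $\Omega$.** *If a smooth real $(1,1)$-form $\alpha$ on $Y$ is positive at every point of $E'$, then there is a smooth $b\ge0$, vanishing near $E'$, such that $\alpha+i\partial\bar\partial(b\rho)$ is positive at every point of $E$.*

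Indeed, $\rho$ and $d\rho$ vanish on $\Omega$. At points of $\Omega$ we therefore have $i\partial\bar\partial(b\rho)=b\,i\partial\bar\partial\rho$, and $i\partial\bar\partial\rho>0$ there. The set of points of $\Omega$ at which $\alpha$ is not positive is closed and disjoint from $E'$. A partition of unity gives a function $b\ge0$ that is large enough on this set and vanishes near $E'$.

**Step 3: pseudoconvex neighbourhoods.** *Every open neighbourhood $O$ of $E$ contains an open neighbourhood $X$ of $E$ with a smooth psh exhaustion function.*

Choose $\xi_k\in C_c^\infty(Z_k)$ with $0\le\xi_k\le1$ and $\xi_k=1$ near $E_k$. Let $\theta_0\ge0$ be a smooth exhaustion function of $Y$. For large constants $A_k>0$, the function $\theta_0+\sum_kA_k\xi_k|\operatorname{Im}z|^2$ is strictly psh near $E'$; the $k$-th term is written in the coordinate of $Z_k$. Adding a term $b\rho$ from Step 2, we obtain an exhaustion function $\theta\ge0$ of $Y$ that is strictly psh near $E$.

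Next put
$$\sigma=\sum_k\xi_k\sigma_k+\Big(1-\sum_k\xi_k\Big)\rho .$$
Then $\{\sigma\le0\}=E$. We check that $\sigma$ is strictly psh near $E$. Near $E_k$ it equals $\sigma_k$. Near a point of $\Omega\setminus E'$ it equals either $\rho$ or $\xi_k|\operatorname{Im}z|^2+(1-\xi_k)\rho$ for some $k$. Both $|\operatorname{Im}z|^2$ and $\rho$ vanish at that point together with their differentials. So the Levi form of $\sigma$ there is a convex combination of two positive forms.

Shrink $O$ so that $\theta$ and $\sigma$ are strictly psh near $\overline O$. Let $(\beta_j)_{j\ge1}$ be a locally finite smooth partition of unity on $Y$ with compact supports. Choose $c_j>0$ so small that
$$c_j\beta_j\le2^{-j}\sigma\ \text{ on }Y\setminus O,\qquad i\partial\bar\partial(c_j\beta_j)\le2^{-j-1}i\partial\bar\partial\sigma\ \text{ on }\overline O.$$
Put $\delta=\sum_jc_j\beta_j>0$ and $X=\{\sigma<\delta\}$. Then $E\subset X\subset O$, and $\sigma-\delta$ is psh on $X$. Since $t\mapsto-1/t$ is convex and increasing for $t<0$, the function
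$$\theta+\frac1{\delta-\sigma}$$
is psh on $X$. Its sublevel set at height $c>0$ is a closed subset of the compact set $\{\theta\le c,\ \delta-\sigma\ge1/c\}\subset X$. So it is an exhaustion function.

**Step 4: the $\bar\partial$-equation.** Choose open sets $U_k$ with $B_k\subset U_k\Subset D_k$, and numbers $a_k>0$ with $\sigma_k\le-3a_k$ on $U_k$. Choose $\eta_k\in C_c^\infty(D_k)$ equal to $1$ near $\{\sigma_k\le-a_k\}$. With $m$ denoting Lebesgue measure, put
$$C_k=\int_{D_k}|g_k|^2\sum_j\Big|\frac{\partial\eta_k}{\partial\bar z_j}\Big|^2dm .$$
By the mean value inequality there is $M_k$ such that $\sup_{B_k}|F|^2\le M_k\int_{U_k}|F|^2dm$ for all $F\in\mathcal O(U_k)$. Take $t_k\ge4$ so large that
$$C_ke^{-t_ka_k}\le2^{-k},\qquad M_ke^{-t_ka_k}<\varepsilon_k^2 .$$
The function $\Phi_k=t_k(\sigma_k+2a_k)$ has Levi matrix at least $I$, and
$$\Phi_k\ge t_ka_k\ \text{ on }\operatorname{supp}\bar\partial\eta_k,\qquad\Phi_k\le-t_ka_k\ \text{ on }U_k.\tag{3.2}$$

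Let $H=L\otimes\mathcal K_Y^{-1}$, where $\mathcal K_Y$ is the canonical bundle. Then $L$-valued $(0,q)$-forms are $H$-valued $(d,q)$-forms. By a partition of unity, give $H$ a smooth metric in which the frame $\ell_k\otimes(dz_1\wedge\dots\wedge dz_d)^{-1}$ has squared length $e^{-\Phi_k}$ near $E_k$. Its curvature there is $i\partial\bar\partial\Phi_k>0$.

By Step 2, multiplying this metric by a suitable $e^{-b\rho}$ makes its curvature positive near $E$, without changing the metric near $E'$. By Step 3, the $L^2$ theorem applies on an open set $X\supset E$ (on each component, if $X$ is disconnected).

The section $s_0=\sum_k\eta_kg_k\ell_k$ is smooth on $X$. Put $v=\bar\partial s_0$. We compute norms on $D_k$, omitting a common dimensional constant. Because the forms have holomorphic degree $d$, the determinant of the Kähler metric cancels against the volume form. Thus a section $F\ell_k$ has norm density $|F|^2e^{-\Phi_k}dm$. Since the Levi matrix of $\Phi_k$ is at least $I$, a form $\sum_jv_j\,d\bar z_j\otimes\ell_k$ has norm density at most $\sum_j|v_j|^2e^{-\Phi_k}dm$. By (3.2),
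$$\int_X|v|^2dV\le\sum_kC_ke^{-t_ka_k}\le1 .$$

Let $u$ solve $\bar\partial u=v$ with $\int_X|u|^2dV\le1$. Then $s=s_0-u$ is a holomorphic section of $L$ on $X$. Write $s=f\ell$ on $X\cap W$ and $s=F_k\ell_k$ on $D_k$. Since $X\cap W$ is a complex neighbourhood of $\Omega$, we have $f|_\Omega\in\mathscr A(\Omega)$. The required identity on $D_k\cap\mathbb R^d$ is (3.1).

On $U_k$ we have $u=(g_k-F_k)\ell_k$. By (3.2),
$$\sup_{B_k}|F_k-g_k|^2\le M_ke^{-t_ka_k}\int_{U_k}|F_k-g_k|^2e^{-\Phi_k}dm\le M_ke^{-t_ka_k}<\varepsilon_k^2 .\qquad∎$$

## 4. Proofs of Theorems A and B

We construct universal vectors over $\mathbb C$. This suffices: when the weights are real, $f\mapsto\operatorname{Re}f$ is a continuous surjection onto the real space, and it commutes with the operators.

### Preliminaries

Let $U\subset\mathbb C^d$ be an open neighbourhood of $\Omega$. Take a locally finite partition of unity $(\beta_j)_{j\ge1}$ on $\Omega$ consisting of nonzero test functions. Choose $c_j>0$ so small that
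$$\|c_j\beta_j\|_{C^j}\le2^{-j},\qquad D^2(c_j\beta_j)\le2^{-j}I,\qquad c_j\le\operatorname{dist}(\operatorname{supp}\beta_j,\mathbb C^d\setminus U)^2 .$$
The partial sums $\chi_k=\sum_{j\le k}c_j\beta_j$ are profiles. Their limit $\chi$ is smooth on $\mathbb R^d$ and positive exactly on $\Omega$. The function $\sigma_\chi=|y|^2-\chi(x)$ is psh on $\mathbb C^d$, and $\Omega\subset\{\sigma_\chi<0\}\subset U$.

This gives a short proof of the following known fact.

**Lemma 3.** *Every $g\in\mathscr A(\Omega)$ is the limit of a sequence of polynomials with coefficients in $\mathbb Q+i\mathbb Q$.*

*Proof.* Choose $U$ so that $g$ extends holomorphically to $U$, and take $\chi$ as above. The compact sets $\{\sigma_\chi\le-1/n,\ |z|\le n\}$ are polynomially convex, because psh hulls and polynomial hulls in $\mathbb C^d$ agree [11, Theorem 4.3.4]. Their interiors increase and cover $\Omega$. By the Oka–Weil theorem, $g$ can be approximated within $1/n$ on the $n$-th set by a polynomial of the required kind. ∎

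From now on, fix the profiles $\chi_k$ obtained for $U=\mathbb C^d$, and put
$$S_k=\operatorname{supp}\chi_k,\qquad D_k=D(\chi_k),\qquad B_k=\{\sigma_{\chi_k}\le-1/k\}.$$
These sets increase with $k$. Each compact subset of $\Omega$ lies in $S_k$, and in the interior of $B_k$ in $\mathbb C^d$, for all large $k$.

Call $h\in\mathscr A(\Omega)$ *$k$-small* if $h|_{D_k\cap\mathbb R^d}$ has a holomorphic extension to $D_k$ of modulus less than $1/k$ on $B_k$. Then
$$h_m\text{ is }k_m\text{-small and }k_m\to\infty\quad\Longrightarrow\quad h_m\to0\text{ in }\mathscr A(\Omega).\tag{4.1}$$
Let $(p_k)$ list every polynomial with coefficients in $\mathbb Q+i\mathbb Q$ infinitely often.

**Proposition 4.** *Let $T_nf=w_n\cdot(f\circ\psi_n)$, where $w_n\in\mathscr A(\Omega)$ is zero-free and $\psi_n:\Omega\to\Omega$ is injective and real analytic with nowhere zero Jacobian. Suppose that every compact $K\subset\Omega$ satisfies $\psi_n(K)\cap K=\emptyset$ for infinitely many $n$. Then $(T_n)$ is sequentially universal on $\mathscr A(\Omega)$.*

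*Proof.* Choose $n_1<n_2<\cdots$ inductively so that $\psi_{n_k}(S_k)$ misses $S_k\cup\bigcup_{j<k}\psi_{n_j}(S_j)$. The sets $\psi_{n_k}(S_k)$ are then pairwise disjoint and locally finite. Theorem 2 gives $f\in\mathscr A(\Omega)$ such that $T_{n_k}f-p_k$ is $k$-small for every $k$. By (4.1), $T_{n_k}f-p_k\to0$.

By Lemma 3, any $g\in\mathscr A(\Omega)$ is the limit of a subsequence $(p_{k_m})$. Hence $T_{n_{k_m}}f\to g$. ∎

### Proof of Theorem A

The implications (1)⇒(2), (2)⇒(3) and (2)⇒(4) are standard. Transitivity and supercyclicity pass to $C^\infty(\Omega)$ through the dense inclusion, and a transitive operator on that Fréchet space is hypercyclic. So each of (3) and (4) implies (5). Proposition 1 gives (5)⇒(6).

Assume (6), and let $K$ be compact and nonempty. Applying the run-away property to $K\cup\varphi(K)\cup\dots\cup\varphi^m(K)$ gives $n>m$ with $\varphi^n(K)\cap K=\emptyset$. So Proposition 4 applies with $\psi_n=\varphi^n$ and $w_n=\omega_n$, and it yields (1). ∎

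### Proof of Theorem B

Mixing passes to $C^\infty(\Omega)$, so Proposition 1 gives (1)⇒(3). Proposition 4 gives (3)⇒(2).

Assume (2). Suppose that $T^n\mathcal U\cap\mathcal V=\emptyset$ for all $n$ in an infinite set $J$, where $\mathcal U,\mathcal V$ are nonempty and open. Choose $f$ with $\{T^nf:n\in J\}$ dense, and $m$ with $T^mf\in\mathcal U$. Since $T$ is hypercyclic, $T^m$ has dense range. Hence $\{T^nT^mf:n\in J\}$ is dense and meets $\mathcal V$, a contradiction. This proves (1).

It remains to deduce frequent hypercyclicity from (3). Choose positive integers $N_k$ with $\varphi^n(S_k)\cap S_k=\emptyset$ for $n\ge N_k$. By [3, Lemma 6.19], there are pairwise disjoint sets $J_k\subset\mathbb N$ of positive lower density such that $\min J_k\ge N_k$ and
$$|n-m|\ge N_k+N_l\qquad(n\in J_k,\ m\in J_l,\ n\ne m).$$

Consider the sets $\varphi^n(S_k)$ with $k\ge1$ and $n\in J_k$.

* They are pairwise disjoint. If $n\in J_k$, $m\in J_l$, $n>m$ and $j=\max(k,l)$, then $\varphi^{n-m}(S_j)\cap S_j=\emptyset$, and $\varphi^m$ is injective.
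* They form a locally finite family. Such a set can meet $S_j$ only if $k<j$ and $n<N_j$.

Theorem 2, applied to this countable family, gives $f$ such that $T^nf-p_k$ is $k$-small whenever $n\in J_k$.

Let $\mathcal V$ be nonempty and open. By Lemma 3 it contains a polynomial $p$ with $p=p_k$ for infinitely many $k$. Suppose that for each such $k$ there were $n_k\in J_k$ with $T^{n_k}f\notin\mathcal V$. By (4.1), these vectors would converge to $p\in\mathcal V$, which is impossible. So $\{n:T^nf\in\mathcal V\}$ contains some $J_k$, and $f$ is frequently hypercyclic. ∎

## 5. Proof of Theorem C

We use Baire's theorem in the closure of a conjugacy class, in the spirit of Anosov–Katok [2] and Fathi–Herman [9]. The conjugation (5.1) below is a geometric analogue of removing a weight by a zero-free eigenfunction. That device is due to Goliński and Przestacki and is used throughout [5, Section 3].

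The group $\operatorname{Aut}(\mathbb C^N)$, with locally uniform convergence of maps and their inverses, is a completely metrizable topological group. We treat two cases together.

* For $N\ge2$, let $G=\operatorname{Aut}(\mathbb C^N)$ and $R_tz=(e^{it}z_1,z_2,\dots,z_N)$.
* For $N\ge3$, let $G$ be the closed subgroup of automorphisms that commute with complex conjugation, and
$$R_tz=(z_1\cos t-z_2\sin t,\ z_1\sin t+z_2\cos t,\ z_3,\dots,z_N).$$

In both cases $(R_t)_{t\in\mathbb C}$ is a group of linear maps that fix the basis vector $e_N$ and preserve the coordinate $z_N$. Also $R_t\in G$ for real $t$.

Write $\tau_v(z)=z+v$. Let $\mathcal C$ be the conjugacy class of $\tau_{e_1}$ in $G$. By linear conjugation it contains every nonzero translation in $G$. Its closure $\overline{\mathcal C}$ is a Baire space and is invariant under conjugation.

**Claim.** *The elements of finite order in $\overline{\mathcal C}$ are dense in $\overline{\mathcal C}$.*

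For real $a$, the map $H_a(z)=R_{az_N}z$ belongs to $G$ and has inverse $H_{-a}$. For real $t$ and $\varepsilon>0$, direct computation gives
$$H_{t/\varepsilon}\circ\tau_{\varepsilon e_N}\circ H_{-t/\varepsilon}(z)=R_tz+\varepsilon e_N.\tag{5.1}$$
Letting $\varepsilon\to0$ shows that $R_t\in\overline{\mathcal C}$.

For an integer $q\ge2$, the affine map $A_q(z)=R_{2\pi/q}z+e_1$ has a fixed point, which can be taken real in the second case. So $A_q$ is conjugate in $G$ to $R_{2\pi/q}$. It therefore lies in $\overline{\mathcal C}$ and has order $q$. As $q\to\infty$, we have $A_q\to\tau_{e_1}$ in $G$. Conjugating this convergence by arbitrary elements of $G$ proves the claim.

For $j\ge1$, the set
$$\mathcal R_j=\Big\{\varphi\in\overline{\mathcal C}:\ \sup_{|z|\le j}|\varphi^n(z)-z|<1/j\text{ for some }n\ge j\Big\}$$
is open in $\overline{\mathcal C}$. It contains all elements of finite order, so it is dense.

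Let $(\mathcal W_k)$ be a countable base of nonempty open subsets of $\mathcal O(\mathbb C^N)$. The set
$$\mathcal T_{k,l}=\{\varphi\in\overline{\mathcal C}:\ f\circ\varphi^n\in\mathcal W_l\text{ for some }f\in\mathcal W_k\text{ and }n\ge1\}$$
is open, because $\varphi\mapsto f\circ\varphi^n$ is continuous. By Birkhoff's classical theorem, which holds in any number of variables, nonzero translations are transitive on $\mathcal O(\mathbb C^N)$. So $\mathcal T_{k,l}$ contains $\mathcal C$ and is dense.

By Baire's theorem, some $\varphi$ lies in all the sets $\mathcal R_j$ and $\mathcal T_{k,l}$. Then $C_\varphi$ is transitive, hence hypercyclic, on the Fréchet space $\mathcal O(\mathbb C^N)$. Moreover $\varphi^{n_j}\to\mathrm{id}$ for an increasing sequence $(n_j)$.

For every entire $f$, the sequence $C_\varphi^{n_j}f$ converges to $f$, so it is not dense. Thus $C_\varphi$ is not hereditarily hypercyclic.

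For a compact $K\subset\mathbb C^N$, consider the open sets $\{f:|f|<\frac12\text{ on }K\}$ and $\{f:|f-1|<\frac12\text{ on }K\}$. If $C_\varphi^n$ maps a point of the first into the second, then $\varphi^n(K)\cap K=\emptyset$. Transitivity therefore shows that $\varphi$ is run-away. When $K$ is the closed unit ball, $\varphi^{n_j}(K)$ meets $K$ for large $j$, so $C_\varphi$ is not mixing.

In the second case, $\varphi$ restricts to a real analytic diffeomorphism of $\mathbb R^N$. This restriction is run-away. It is not strongly run-away, since $\varphi^{n_j}(0)\to0$. Theorems A and B give the remaining assertions. ∎
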